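# On embeddings of $CK_6$ and $K(N)$ into pseudodifferential symbols

Claude

*Autonomous unpublished manuscript*

*We prove that Poletaeva's embedding of $CK_6$ into the symbols on $S^{1|3}$ has the least possible size and is unique, up to conjugation and a substitution in the Weyl algebra. For every $N\ge4$ we find all supertori whose pseudodifferential symbols contain $K(N)$. In particular, we realize $K(N)$ by matrices of size $2^{N-2}$ and show that no division algebra admits a smaller realization.*

## 1. Introduction

Superconformal algebras are simple Lie superalgebras which extend the centerless Virasoro algebra and are spanned by finitely many local fields, [3, 7]. Among them are the algebras $K(N)$ of contact vector fields on $S^{1|N}$ (for $N=4$, the derived algebra $K'(4)$), and the exceptional algebra $CK_6\subset K(6)$, [3, 20].

Let $P_h(2M)$ be the Lie superalgebra of pseudodifferential symbols on $S^{1|M}$. Poletaeva constructed embeddings
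$$\hat K'(4)\subset P_h(4),\qquad CK_6\subset P_h(6),\tag{1.1}$$
where $\hat K'(4)$ is a central extension of $K'(4)$, [15, 16]. The second one gives representations of $CK_6$ on 8 fields. It is closely related to a realization $\omega$ of $CK_6$ by $8\times8$ matrices over a Weyl algebra, [11, 17].

It is stated in [16], with reference to a private communication of Feigin, that $K(2M)$ does not embed in $P_h(2M)$ for $M>2$. In [18] it is proved that, for $M\ge4$, one particular matrix realization of $\mathfrak{spo}(2|2M)$ does not extend to $K(2M)$. That paper asks for a rigorous formulation of the exceptional nature of (1.1). The finite irreducible conformal $CK_6$-modules were later classified in [2, 12], and the cuspidal modules over $CK_6$ and $K(N)$ in [9]. These classifications concern conformal or graded modules, and an arbitrary embedding into symbols need not provide either.

In this work an embedding is any injective homomorphism of complex Lie superalgebras. We assume no continuity, no grading and no bound on the orders of the symbols. Let $\Psi^{m|M}$ be the Lie superalgebra of symbols in $m\ge1$ even and $M\ge1$ odd variables. We prove that for $N\ge4$
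$$K(N)\ \text{embeds in}\ \Psi^{m|M}\iff M\ge N,\quad\text{or}\quad m\ge N-2\ \text{ and }\ M\ge N-2.\tag{1.2}$$
On the supercircle this sharpens Feigin's statement: $K(N)$ embeds in $P_h(2M)$ exactly when $M\ge N$. The second case of (1.2) comes from a new realization of $K(N)$, built on the Joseph ideal of $\mathfrak{so}(N)$. Its size $2^{N-2}$ is minimal over all division algebras.

For $CK_6$ we prove that the size 8 is minimal over all division algebras. We then classify the embeddings $CK_6\subset\Psi^{m|3}$ for $m\le3$, which include all embeddings into $P_h(6)$. Each is obtained from $\omega$ by a substitution and a conjugation. This fails for $m=4$.

## 2. The superconformal algebras $K(N)$ and $CK_6$

Throughout, $N\ge4$. Let $\Lambda(N)$ be the Grassmann algebra in $\theta_1,\dots,\theta_N$. We write $|f|$ for parity and $f'=\partial_tf$. The operators $D_a=\partial_{\theta_a}+\theta_a\partial_t$ satisfy $D_aD_b+D_bD_a=2\delta_{ab}\partial_t$. The superalgebra $K(N)$ is $\mathbb C[t,t^{-1}]\otimes\Lambda(N)$ with the bracket
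$$[f,g]=2fg'-2f'g+(-1)^{|f|}\sum_a (D_af)(D_ag).\tag{2.1}$$
It acts faithfully on functions by the vector fields
$$X_f=2f\partial_t+(-1)^{|f|}\sum_a(D_af)D_a,\qquad [D_b,X_f]=(-1)^{|f|}\sum_a(D_bD_af)D_a.\tag{2.2}$$

Denote by $p$ the function $1\in K(N)$, so that $[p,f]=2f'$. For $j\le N/2$ put
$$\xi_j=\frac{\theta_{2j-1}+\sqrt{-1}\,\theta_{2j}}{\sqrt2},\qquad \eta_j=\frac{\theta_{2j-1}-\sqrt{-1}\,\theta_{2j}}{\sqrt2},\qquad u_j=\eta_j\xi_j .$$
Then
$$[\xi_i,\eta_j]=-\delta_{ij}p,\quad [\xi_i,\xi_j]=[\eta_i,\eta_j]=0,\quad [u_i,\xi_j]=\delta_{ij}\xi_j,\quad [u_i,\eta_j]=-\delta_{ij}\eta_j.\tag{2.3}$$
The products $\theta_a\theta_b$ span $\mathfrak{so}(N)$, and the $u_j$ span a Cartan subalgebra. Let $\epsilon_j$ be the weight of $\xi_j$.

The subalgebra $CK_6\subset K(6)$ contains $p$, all $\theta_a$, $\mathfrak{so}(6)$, and all functions $g(t)\xi_1\xi_2\xi_3$. Its even part is the semidirect sum of the centerless Virasoro algebra and $\mathfrak{so}(6)\otimes\mathbb C[t,t^{-1}]$. Its 32 fields form $\mathfrak{so}(6)$-multiplets of dimensions $1,6,15,10$, whose lowest terms have degrees $0,1,2,3$ in $\theta$. See [3] and [16, Proposition 1].

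Let $\mathfrak g$ be $K(N)$, $K'(4)$ or $CK_6$ (with $N=4$ and $N=6$ in the last two cases). Let $\mathfrak g^+$ consist of its elements which are polynomial in $t$. The operator $\operatorname{ad}p$ is locally nilpotent and surjective on $\mathfrak g^+$. Moreover, $\mathfrak g^+$ contains
$$\mathfrak l=\mathbb Cp\ltimes(\mathfrak{so}(N)\otimes\mathbb C[t]),\qquad [p,x\otimes g]=2x\otimes g'.\tag{2.4}$$

Let $\mathbb D$ be a division algebra over $\mathbb C$. A *$\mathbb D$-representation* is a homomorphism into $\mathfrak{gl}(a|b;\mathbb D)$, the endomorphisms of a right $\mathbb D$-superspace $V$ of finite dimension $(a|b)$. All dimensions are taken over $\mathbb D$.

An even operator $A$ on $V$ has a Fitting decomposition $V=V_{\rm nil}(A)\oplus V_{\rm inv}(A)$, on whose summands it is nilpotent and invertible, respectively. If $B$ is killed by a power of $\operatorname{ad}A$, then the binomial expansions of $A^kB$ and $BA^k$ show that $B$ preserves both summands.

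**Lemma 1.** *In a faithful $\mathbb D$-representation of $\mathfrak g$, the subspace $V_{\rm inv}(p)$ is nonzero and $\mathfrak g^+$-invariant. Its even and odd parts have equal dimensions.*

*Proof.* Invariance follows from the preceding remark. If $p$ were nilpotent on $V$, then $\mathfrak g^+=(\operatorname{ad}p)^k\mathfrak g^+$ would act by zero for large $k$. Finally, $\theta_1$ is odd and its square acts as $-p/2$. $\square$

## 3. Pseudodifferential symbols on the supertorus

Put $\Psi_0=\mathbb C$ and $\Psi_m=\Psi_{m-1}((t_m))((\tau_m^{-1}))$, with the product
$$A\circ B=\sum_{s\ge0}\frac1{s!}\,\partial_{\tau_m}^sA\;\partial_{t_m}^sB .$$
This is a division algebra, cf. [14]. It contains the differential operators with Laurent polynomial coefficients in $m$ variables, where $\tau_j=\partial_{t_j}$. Set
$$\Psi^{m|M}=\Psi_m\otimes\operatorname{End}\Lambda(M)=\mathfrak{gl}(2^{M-1}|2^{M-1};\Psi_m).$$
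Rescaling the generators identifies $P_h(2M)$, $0<h\le1$, with the subalgebra of $\Psi^{1|M}$ whose coefficients are Laurent polynomials in $t_1$.

Let $\operatorname{Res}A$ be the coefficient of $\prod_j t_j^{-1}\tau_j^{-1}$ in $A$. For $m=1$ this is Adler's trace [1]. It is a trace for all $m$ by induction, since only finitely many pairs of monomials in $t_m,\tau_m$ contribute to the residue of a product.

We use the logarithmic derivations of [8, 21]:
$$\delta_{2j-1}A=[\log\tau_j,A]=\sum_{s\ge1}\frac{(-1)^{s-1}}{s}(\partial_{t_j}^sA)\,\tau_j^{-s},\qquad 
\delta_{2j}A=[\log t_j,A]=\sum_{s\ge1}\frac{(-1)^{s}}{s}\,t_j^{-s}\,\partial_{\tau_j}^sA .$$
These formulae show that $\operatorname{Res}\circ\,\delta_i=0$. Derivations belonging to different $j$ commute, and
$$[\delta_{2j-1},\delta_{2j}]=\operatorname{ad}R_j,\qquad R_j=[\log\tau_j,\log t_j]=\sum_{s\ge1}\frac{(s-1)!}{s}\,t_j^{-s}\tau_j^{-s}.\tag{3.1}$$
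In particular, $\operatorname{Res}(R_1\cdots R_m)=1$.

The next proof is a Chern–Weil transgression of the kind used in cyclic cohomology [4]. It is applied to the data underlying Shoikhet's lifting formulas [21].

**Theorem 1.** *Let $n\ge1$. Suppose that $x_1,y_1,\dots,x_r,y_r\in\operatorname{Mat}_n(\Psi_m)$ satisfy $[x_i,y_j]=\delta_{ij}$ and $[x_i,x_j]=[y_i,y_j]=0$. Then $r\le m$.*

*Proof.* Adjoin Grassmann variables $e_1,\dots,e_{2m},\varepsilon_1,\dots,\varepsilon_{2r}$ to $\operatorname{Mat}_n(\Psi_m)$. Put
$$\nabla=\sum_ie_i\delta_i,\qquad \Theta=\sum_jR_je_{2j-1}e_{2j},\qquad X=\sum_k(x_k\varepsilon_{2k-1}+y_k\varepsilon_{2k}).$$
Then $\nabla^2=\operatorname{ad}\Theta$ and $\nabla\Theta=0$. The element $X^2=\sum_k\varepsilon_{2k-1}\varepsilon_{2k}$ is central.

Let $\int$ extract the coefficient of $e_1\cdots e_{2m}$ and apply $\operatorname{Res}\circ\operatorname{tr}$ to it. Its values are polynomials in the $\varepsilon_k$. It vanishes on supercommutators and on the image of $\nabla$.

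Set $\nabla_s=\nabla+s\operatorname{ad}X$ and $F_s=\Theta+s\nabla X+s^2X^2$. Then $\nabla_sF_s=0$ and $dF_s/ds=\nabla_sX$. Hence
$$\frac d{ds}\int\exp F_s=\int\nabla_s(X\exp F_s)=0 ,$$
all exponentials being finite sums. Since $\int\exp F_0=n$, we obtain
$$\int\exp(\Theta+\nabla X)=n\exp(-X^2).\tag{3.2}$$
On the left each $\varepsilon_k$ is accompanied by some $e_i$, so the degree in $\varepsilon$ is at most $2m$. On the right the term of degree $2r$ is nonzero. $\square$

## 4. Lower bounds for the size of a realization

**Lemma 2.** *Let $m<N-2$. In any $\Psi_m$-representation of $\mathfrak l$, the $u_j$ are simultaneously diagonalizable with eigenvalues in $\frac12\mathbb Z$. The set of weights is invariant under the reflections in the roots $\epsilon_i\pm\epsilon_j$.*

*Proof.* Consider the following elements of $\mathfrak l$:
$$z=\xi_1\xi_2,\qquad a_0=p/2,\quad b_0=z\otimes t,\qquad a_j=\xi_1\theta_j,\quad b_j=\xi_2\theta_j\quad(5\le j\le N).$$
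The only nonzero brackets among them are $[a_j,b_j]=z$, including $j=0$. Also $[u_2,a_j]=0$, $[u_2,b_j]=b_j$ and $[u_2,z]=z$. All these elements, and $u_2$, therefore preserve $V_{\rm inv}(z)$.

On this subspace the $N-2$ pairs
$$(a_j,\ b_jz^{-1})\quad(j=0,5,\dots,N),\qquad (u_2z^{-1},\ z)$$
satisfy the relations of Theorem 1. Thus $V_{\rm inv}(z)=0$, that is, $z$ is nilpotent.

The group $O(N)$ acts on $\mathfrak l$ by automorphisms. So the same conclusion holds for each root vector of weight $\pm\epsilon_i\pm\epsilon_j$. The quotient of $U(\mathfrak{sl}(2))$ by a power of a root vector is finite-dimensional. Hence, over $\mathbb C$, the space $V$ is a sum of finite-dimensional modules for each corresponding $\mathfrak{sl}(2)$. The coroots are $u_i\pm u_j$, and the assertions follow. $\square$

**Theorem 2.** *Let $V$ be a faithful $\mathbb D$-representation of $\mathfrak g$ of dimension $(a|b)$.*

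1. *If $\mathfrak g=CK_6$, then $a,b\ge4$.*
2. *If $\mathfrak g=K(N)$ or $K'(4)$, then $a,b\ge2^{N-3}$.*
3. *If, in the second case, $\mathbb D=\Psi_m$ with $m<N-2$, then $a,b\ge2^{N-1}$.*

*Proof.* We use only $\mathfrak g^+$. By Lemma 1 we may assume that $p$ is invertible, and it suffices to bound the total dimension. Denote the representation by $\rho$.

1) By (2.3), the operators $\xi_i$ and $-p^{-1}\eta_i$, $i=1,2,3$, generate a Clifford algebra isomorphic to $\operatorname{Mat}_8(\mathbb C)$. Hence $\dim V\ge8$.

2) Put $u=u_1$. For $3\le c,d\le N$, formula (2.1) gives
$$[\theta_c,\theta_d]=-\delta_{cd}\,p,\qquad[\theta_c,u\theta_d]=-\delta_{cd}\,u,\qquad[u\theta_c,u\theta_d]=0.\tag{4.1}$$
Both $p$ and $u$ commute with all these elements. Let $U\neq0$ be a subspace which is invariant under them and on which $u$ is invertible. On $U$ put
$$y_c=\rho(u\theta_c),\qquad x_c=\rho(\theta_c)-\tfrac12\,pu^{-1}y_c .$$
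Then $[x_c,x_d]=[y_c,y_d]=0$ and $[x_c,y_d]=-\delta_{cd}u$. So the operators $-u^{-1}x_c$ and $y_c$ generate a Clifford algebra on $2(N-2)$ generators, and
$$\dim U\ge2^{N-2}.\tag{4.2}$$
The operator $u$ is not nilpotent. Otherwise $[u,\xi_1]=\xi_1$ would force $\rho(\xi_1)=0$, and then $\rho(p)=0$. Thus we can take $U=V_{\rm inv}(u)$.

3) By Lemma 2, the operators $u_1$ and $u_2$ are diagonalizable and have the same spectrum, which is symmetric about $0$. Let $\mu$ be its largest element. We have $\mu>0$, since $u$ is not nilpotent. Write $V_\nu$ for the eigenspaces of $u$. Inequality (4.2) applies to both $V_\mu$ and $V_{-\mu}$.

On $V_\mu$ we have
$$\rho(\xi_2)\rho(u\xi_2)=\tfrac12(x_3+\sqrt{-1}\,x_4)(y_3+\sqrt{-1}\,y_4).$$
The right side is nonzero, because the Clifford algebra in part 2 is simple. This operator raises the eigenvalue of $u_2$ by 2. Therefore $\mu\ge1$.

By (2.3), $V=\ker\xi_1\oplus\ker\eta_1$, and $\xi_1$ maps the second summand bijectively onto the first. We have $V_\mu\subset\ker\xi_1$ and $V_{-\mu}\subset\ker\eta_1$. Also $\xi_1V_{-\mu}\subset V_{1-\mu}$, where $1-\mu\ne\mu$. Consequently,
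$$\dim V=2\dim\ker\xi_1\ge2(\dim V_\mu+\dim V_{-\mu})\ge2^N.\qquad\square$$

**Remark 1.** Once Lemma 2 is known, the count in part 3 involves only the Poisson superalgebra of functions independent of $t$. Its finite-dimensional complex representations were studied in [19]; for $N=4$ see also [13].

## 5. Realization of $K(N)$ inside $\Psi^{N-2|N-2}$

Suppose that elements $\Gamma_{ab}=-\Gamma_{ba}$ of an associative algebra satisfy the commutation relations of the operators $x_a\partial_{x_b}-x_b\partial_{x_a}$. For $w\in\mathbb C$ put
$$Z=w\partial_t+\tfrac12\sum_{a,b}\Gamma_{ab}D_aD_b,\qquad \rho(f)=X_f+(Zf),\tag{5.1}$$
where $(Zf)$ is the operator of left multiplication by the function $Zf$.

This is the usual action of $K(N)$ on tensor fields. We recall why it is a representation. After adjoining odd constants, it suffices to check identities for even functions. The matrix $C(f)=(D_aD_bf)$ is the sum of the scalar $f'$ and a skew matrix $(f_{ab})$. By (2.2) and the Jacobi identity,
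$$C([f,g])=X_fC(g)-X_gC(f)+[C(f),C(g)].$$
It remains to apply the homomorphism of $\mathbb C\oplus\mathfrak{so}(N)$ which sends $1$ to $w$ and $(c_{ab})$ to $\frac12\sum c_{ab}\Gamma_{ab}$.

From now on in this section, $w=2-N/2$ and $\tilde\Gamma_{ab}=\Gamma_{ab}-\delta_{ab}$. Indexed quantities are extended linearly to vectors of $\mathbb C^N$; for example, $D(v)=\sum v_aD_a$. Fix vectors $v_1,v_2,v_1^*,v_2^*$ with
$$(v_i,v_j)=(v_i^*,v_j^*)=0,\qquad(v_i,v_j^*)=\delta_{ij}.$$

The following lemma is a form of the known description of the Joseph ideal by $\mathfrak{sl}(2)$-reduction, cf. [5, 6]. We prove the form that we need.

**Lemma 3.** *One can choose $\Gamma_{ab}\in\Psi_{N-3}$ so that $\Gamma(v_1,v_2)\ne0$ and*
$$\tilde\Gamma_{ba}\Gamma_{de}+\tilde\Gamma_{bd}\Gamma_{ea}+\tilde\Gamma_{be}\Gamma_{ad}=0\qquad(a,d,e\ \text{distinct}),\tag{5.2}$$
$$\sum_a\tilde\Gamma_{ba}(\Gamma_{ae}+w\delta_{ae})=0 .\tag{5.3}$$

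*Proof.* Let $\mathcal A=\mathcal A_N$ be the Weyl algebra in $x_a$ and $y_a=\partial_{x_a}$. First take $\Gamma_{ab}=x_ay_b-x_by_a$, so that $\tilde\Gamma_{ba}=x_by_a-y_bx_a$. For distinct $a,d,e$, the cyclic sums of $x_a\Gamma_{de}$ and of $y_a\Gamma_{de}$ vanish. This gives (5.2).

The elements $q=\sum x_a^2$, $\Delta=\sum y_a^2$ and $H=\sum x_ay_a+N/2$ span a subalgebra $\mathfrak s\cong\mathfrak{sl}(2)$, which commutes with all $\Gamma_{ab}$. We have
$$\sum_ay_a(\Gamma_{ae}+w\delta_{ae})=y_eH-x_e\Delta,\qquad\sum_ax_a(\Gamma_{ae}+w\delta_{ae})=y_eq-x_eH .$$
So the left side of (5.3) lies in $\mathcal A\mathfrak s$. Let $\mathcal A^{\mathfrak s}$ be the centralizer of $\mathfrak s$. It is enough to find a homomorphism $\mathcal A^{\mathfrak s}\to\Psi_{N-3}$ which kills $\mathcal A^{\mathfrak s}\cap\mathcal A\mathfrak s$ and does not kill $\zeta=\Gamma(v_1,v_2)$.

The four elements $x(v_i),y(v_i)$ commute. Regard them as the entries of a $2\times2$ matrix, whose determinant is $\zeta$. Then $\mathcal A=\mathcal D(\operatorname{Mat}_2)\otimes\mathcal A_{N-4}$, where $\mathcal D$ denotes algebraic differential operators. The action of $\mathfrak s$ on $\operatorname{Mat}_2$ comes from left multiplication by $SL_2$. Writing an invertible matrix as $g\cdot\operatorname{diag}(\zeta,1)$ with $g\in SL_2$, we get
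$$\mathcal A[\zeta^{-1}]=\mathcal D(SL_2)\otimes\mathcal D(\mathbb C^*)\otimes\mathcal A_{N-4}.$$
Each element of $\mathfrak s$ is the sum of the corresponding translation vector field on $SL_2$ and an element of $\mathcal A_{N-4}$. By the Poincaré–Birkhoff–Witt theorem,
$$\mathcal A[\zeta^{-1}]=B\oplus\mathcal A[\zeta^{-1}]\mathfrak s,\qquad B=\mathbb C[SL_2]\otimes\mathcal D(\mathbb C^*)\otimes\mathcal A_{N-4}.$$
Both summands are $\operatorname{ad}\mathfrak s$-invariant, and $B$ is a subalgebra. Hence the projection onto $B$ is multiplicative on $\mathcal A^{\mathfrak s}$. Compose it with evaluation at $1\in SL_2$. We obtain a homomorphism into $\mathcal D(\mathbb C^*)\otimes\mathcal A_{N-4}\subset\Psi_{N-3}$ which sends $\zeta$ to the coordinate on $\mathbb C^*$. $\square$

**Theorem 3.** *For every $N\ge4$ there is an embedding*
$$K(N)\subset\mathfrak{gl}(2^{N-3}|2^{N-3};\Psi_{N-2})=\Psi^{N-2|N-2}.$$

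*Proof.* Take the $\Gamma_{ab}$ of Lemma 3, and identify $t,\partial_t$ with $t_{N-2},\tau_{N-2}$. Then (5.1) is a $\Psi_{N-2}$-representation on $V=\Lambda(N)\otimes\Psi_{N-2}$, of dimension $2^N$. Put
$$Q_b=\sum_a\tilde\Gamma_{ba}D_a,\qquad W=\bigcap_b\ker Q_b.\tag{5.4}$$
This is a subsuperspace of $V$. We show that it is nonzero, invariant, and of dimension at most $2^{N-2}$.

Expand the product $Q_bZ$. The terms $D_aD_dD_e$ with distinct indices cancel by (5.2). Since $D_a^2=\partial_t$, the remaining terms add up to
$$\sum_{a,e}\tilde\Gamma_{ba}(\Gamma_{ae}+w\delta_{ae})D_e\partial_t .$$
Thus (5.3) gives
$$Q_bZ=0.\tag{5.5}$$
The $\Gamma_{ab}$ are not all zero, so $Z\neq0$. Hence $W\supset ZV\ne0$.

Next, let $f$ be even. By (2.2),
$$[Q_b,X_f]=f'Q_b+\sum_{a,e}f_{ae}\tilde\Gamma_{ba}D_e .$$
The relations of $\mathfrak{so}(N)$ give $[(Zf),\tilde\Gamma_{ba}]=\sum_d(f_{db}\tilde\Gamma_{da}+f_{da}\tilde\Gamma_{bd})$. Therefore
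$$[Q_b,(Zf)]=(Q_bZf)+\sum_df_{bd}Q_d-\sum_{a,d}f_{da}\tilde\Gamma_{bd}D_a .$$
The first term vanishes by (5.5). Adding the two commutators, and restoring the sign for odd $f$, we find
$$[Q_b,\rho(f)]=(-1)^{|f|}\sum_d(D_bD_df)\,Q_d.\tag{5.6}$$
Hence $W$ is $K(N)$-invariant.

To bound its dimension, decompose $V=V^0\oplus V^1\oplus V^2$ into the eigenspaces of
$$(2\partial_t)^{-1}\bigl(D(v_1)D(v_1^*)+D(v_2)D(v_2^*)\bigr).$$
Here $V^0=\ker D(v_1^*)\cap\ker D(v_2^*)$ has dimension $2^{N-2}$. The $D(v_i^*)$ lower this grading by one, and the $D(v_i)$ raise it. It is preserved by all $\Gamma_{ab}$, and by $D(v)$ for $v$ orthogonal to the four chosen vectors.

It follows that the components of degree $-1$ of $Q(v_1)$ and $Q(v_2)$ are
$$\Gamma(v_1,v_2)D(v_2^*)\qquad\text{and}\qquad-\Gamma(v_1,v_2)D(v_1^*).$$
As $\Gamma(v_1,v_2)$ is invertible, the lowest nonzero component of an element of $W$ is killed by both $D(v_i^*)$. So it lies in $V^0$. Thus $W$ projects injectively into $V^0$, and $\dim W\le2^{N-2}$.

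Finally, $\rho(p)=2\partial_t$ is injective on $W$. For $N\ne4$ the action on $W$ is faithful by simplicity. For $N=4$ its kernel meets the simple ideal $K'(4)$ trivially. The kernel then commutes with $p$, so it consists of functions independent of $t$. These lie in $K'(4)$, so the kernel is zero. By Theorem 2, $W$ has dimension $(2^{N-3}|2^{N-3})$. $\square$

**Theorem 4.** *Let $N\ge4$ and $m\ge1$. The superalgebra $K(N)$ embeds in $\mathfrak{gl}(a|b;\Psi_m)$ if and only if*
$$\min(a,b)\ge\begin{cases}2^{N-1},& m<N-2,\\ 2^{N-3},& m\ge N-2.\end{cases}$$
*The same holds for $K'(4)$. In particular, (1.2) holds, and $K(N)$ embeds in $P_h(2M)$ if and only if $M\ge N$.*

*Proof.* Necessity is Theorem 2. The vector fields (2.2) give $K(N)\subset P_h(2N)\subset\Psi^{1|N}$, and Theorem 3 gives the second case. One may always enlarge $m$ and add a trivial summand. $\square$

## 6. Classification of the embeddings of $CK_6$

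We use the basis $L_n$, $G_n^i$, $\tilde G_n^i$, $T_n^{ij}$, $T_n^i$, $S_n^i$, $\tilde S_n^i$, $I_n^i$, $I_n$, $J_n^{ij}$, $\tilde J_n^{ij}$ of $CK_6$ from [16, (4.1) and (5.8)]. In this basis $T_0^i=-(u_j+u_k)$, where $\{i,j,k\}=\{1,2,3\}$.

The elements $L_n$ and $T_n^i$ span the zero weight space. The elements $G^i_n$, $J_n^{ij}$, $T_n^{ij}$ have weights $\epsilon_i$, $\epsilon_i+\epsilon_j$, $\epsilon_i-\epsilon_j$. The weights of $\tilde G^i_n$ and $\tilde J^{ij}_n$ are opposite to the first two. Every weight of the odd part has an odd sum of coordinates. We need the following relations from [16, (5.9), (5.10)]:
$$\begin{aligned}
&[T_n^{ij},T_0^{ji}]=T^i_n-T^j_n,&&[J_n^{ij},\tilde J_r^{ij}]=T^k_{n+r},&&[T^k_n,J^{ij}_r]=-2J^{ij}_{n+r},\\
&[G_0^1,\tilde J_n^{13}]=\tilde G_n^3,&&[\tilde G_n^3,J_0^{13}]=-G_n^1,&&[G_n^1,\tilde G_0^1]=L_n,\qquad[L_0,T^i_n]=nT^i_n.
\end{aligned}\tag{6.1}$$

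Let $\mathcal W$ be the simple algebra generated by $t^{\pm1}$ and $d$, with $[d,t]=t$. The representation on 8 fields in [16, Theorem 3, (6.5)] is given by a homomorphism
$$\omega:CK_6\to\mathfrak{gl}(4|4;\mathcal W),$$
see also [17]. It has the following properties.

- The basis vectors $v^i,\hat v^i$ ($1\le i\le4$) have the eight weights $(\pm\frac12,\pm\frac12,\pm\frac12)$. The vector $v^4$ has weight $(-\frac12,-\frac12,-\frac12)$.
- On $v^4$, the elements $T^i_n$ and $L_0$ act as $t^n$ and $d$.
- For $i\le3$, the elements $S^i_0,\tilde G^i_0$ join $v^4$ and $v^i$. The elements $J_0^{jk},\tilde J_0^{jk}$ join $v^4$ and $\hat v^i$, and also $v^i$ and $\hat v^4$. In each case this holds in both directions, with coefficients $\pm1$.

The next proposition is a Lie counterpart of the description, by Martínez and Zelmanov, of the universal specialization of the Cheng–Kac Jordan superalgebra [10].

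**Proposition 1.** *The map $\omega$ induces an isomorphism of associative superalgebras*
$$\mathcal U:=U(CK_6)\big/\bigl(u_i^2-\tfrac14:\ i=1,2,3\bigr)\ \cong\ \operatorname{Mat}(4|4;\mathcal W).$$

*Proof.* Let $e_\lambda\in\mathcal U$ be the eight weight idempotents, and let $e$ be the one with $\lambda=(-\frac12,-\frac12,-\frac12)$. By the three properties of $\omega$, the image of $\mathcal U$ contains all matrix units and the corner $\mathcal W$ at $v^4$. So the map is surjective.

We compute $e\,\mathcal Ue$. If the weight of $x$ has a negative coordinate, then $xe=0$. If it has a positive coordinate, then $ex=0$. By the Poincaré–Birkhoff–Witt theorem, $e\,\mathcal Ue$ is generated by the elements $L_ne$ and $T_n^ie$. The first relation in (6.1) shows that $x_n=T^i_ne$ does not depend on $i$. Note that $x_0=e$.

Write $A_n=J^{13}_n$ and $B_n=\tilde J_n^{13}$. Then $B_nA_re=-x_{n+r}$. For weight reasons, $A_0A_0e=0$ and $G_0^1A_0e=0$. Applying $B_n$ to these equalities and using (6.1), we obtain
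$$0=2A_ne-2A_0x_n,\qquad 0=G_n^1e-G_0^1x_n .$$
Apply $B_r$ to the first equality and $\tilde G^1_0$ to the second. The result is
$$x_{n+r}=x_rx_n,\qquad L_ne=L_0x_n.\tag{6.2}$$
Also $[L_0e,x_1]=x_1$. Thus $t\mapsto x_1$, $d\mapsto L_0e$ defines a surjection $\mathcal W\to e\,\mathcal Ue$. Its composition with $\omega$ is the identity of the corner $\mathcal W$. So $\omega$ is injective on $e\,\mathcal Ue$.

We next show that $\mathcal Ue\,\mathcal U=\mathcal U$. If $\lambda$ has plus signs exactly in the positions $i,j$, then
$$e_\lambda=-J_0^{ij}\tilde J^{ij}_0e_\lambda\in\mathcal Ue\,\mathcal U .$$
Hence only weights with an odd number of plus signs survive in $\mathcal U/\mathcal Ue\,\mathcal U$. Odd elements of $CK_6$ change the parity of this number, so they vanish in the quotient. They generate $CK_6$. Therefore $1=4u_1^2=0$ in the quotient, as required.

The kernel $\mathcal I$ of $\omega$ satisfies $e\mathcal Ie=0$. Hence $\mathcal I=\mathcal Ue\,\mathcal U\cdot\mathcal I\cdot\mathcal Ue\,\mathcal U=0$. $\square$

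A unital homomorphism $\sigma:\mathcal W\to\Psi_m$ is the same as a pair $T\ne0$, $L$ in $\Psi_m$ with $[L,T]=T$. Applying $\sigma$ to the entries of $\omega$ gives an embedding $\omega_\sigma:CK_6\to\Psi^{m|3}$.

**Theorem 5.** *Let $1\le m\le3$. Every embedding $\varphi:CK_6\to\Psi^{m|3}$ has the form*
$$\varphi(x)=g\,\omega_\sigma(x)\,g^{-1},$$
*where $\sigma:\mathcal W\to\Psi_m$ is a unital homomorphism and $g$ is an invertible matrix over $\Psi_m$, either even or odd. The parity of $g$ is determined by $\varphi$, and $\sigma$ is determined up to conjugation in $\Psi_m$. In particular, this applies to every embedding of $CK_6$ into $P_h(6)$.*

*Proof.* Let $V=\Psi_m^{4|4}$. By Lemma 1 and the proof of Theorem 2(1), the operator $p$ is invertible on $V$. Moreover, $V_0=\bigcap_i\ker\eta_i$ is a line, and $V$ is the direct sum of its eight images under the monomials in $\xi_1,\xi_2,\xi_3$.

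Since $m<6-2$, Lemma 2 applies. The line $V_0$ is invariant under the $u_i$, so it has a weight $\lambda$. The spectrum of $u_i$ on $V$ is $\{\lambda_i,\lambda_i+1\}$, and it is symmetric about $0$. Thus $u_i^2=\frac14$ on $V$.

By Proposition 1, $\varphi=\Phi\circ\omega$ for a unique unital homomorphism $\Phi:\operatorname{Mat}(4|4;\mathcal W)\to\operatorname{End}_{\Psi_m}V$. The image of $\Phi(e)$ is the homogeneous line $V_0$. Choose $0\neq v\in V_0$ and define $\sigma$ by
$$\Phi(ae)v=v\,\sigma(a),\qquad a\in\mathcal W .$$
The images of $v$ under the matrix units form a homogeneous basis of $V$, in which $\varphi$ is $\omega_\sigma$. The parity of $g$ is determined by that of $V_0$. A different choice of $v$ conjugates $\sigma$. $\square$

## 7. Final remarks

By Proposition 1, the $CK_6$-modules on which $u_i^2=\frac14$ are equivalent to $\mathbb Z/2$-graded $\mathcal W$-modules. The one-parameter family of [16, Theorem 3] corresponds to the modules $t^\mu\mathbb C[t,t^{-1}]$.

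The restriction on $m$ in Theorem 5 is exact. The example below is the Laurent version of Shchepochkina's realization of the polynomial algebra on a $(4|3)$-dimensional superspace [20].

**Proposition 2.** *There is an embedding $CK_6\subset\Psi^{4|3}$ in which $\xi_1\xi_2$ is not nilpotent. It is therefore not conjugate to any $\omega_\sigma$.*

*Proof.* Let $\Pi_0\subset\mathbb C^6$ be the isotropic 3-plane for which $D(\Pi_0)$ is spanned by the operators $\partial_{\eta_i}+\xi_i\partial_t$. Let $Y$ be the connected family of isotropic 3-planes containing $\Pi_0$. Every $\Pi\in Y$ meets $\Pi_0$ in a subspace of odd dimension. We claim that
$$D(v)D(v')D(v'')f=0\qquad\text{for all }f\in CK_6,\quad \Pi\in Y,\quad v,v',v''\in\Pi.\tag{7.1}$$
The expression is skew in $v,v',v''$. For $f=g(t)\xi_1\xi_2\xi_3$ it vanishes, because $D(\Pi_0)f=0$ and we can take a basis of $\Pi$ with $v''\in\Pi_0$. Condition (7.1) is preserved by brackets with the $\theta_a$ and with $\mathfrak{so}(6)$. These brackets produce all four multiplets of $CK_6$ from such $f$. This proves the claim.

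On a chart of $Y$, parametrized by skew $3\times3$ matrices $y$, the space $D(\Pi)$ is spanned by
$$Q_i=\partial_{\eta_i}+\xi_i\partial_t+\sum_jy_{ij}(\partial_{\xi_j}+\eta_j\partial_t).$$
In (5.1), take $w=0$ and let the $\Gamma_{ab}$ be the vector fields induced on $Y$. By (2.2) and the equivariance of the tautological bundle, $[Q_i,\rho(f)]$ equals $\frac12\sum(Q_if_{ab})\Gamma_{ab}$ modulo combinations of the $Q_j$. By (7.1), the skew form $(Q_if_{ab})$ vanishes on $\Pi$. So the corresponding vector field on $Y$ vanishes at $\Pi$, for every $\Pi$ in the chart.

Hence $CK_6$ acts by derivations on the joint kernel of the $Q_i$ in $\mathbb C[t^{\pm1},y]\otimes\Lambda(6)$. The $Q_i$ anticommute and satisfy $Q_i\eta_j=\delta_{ij}$. Setting $\eta=0$ therefore identifies this kernel with $\mathbb C[t^{\pm1},y]\otimes\Lambda(\xi_1,\xi_2,\xi_3)$. This gives a homomorphism $CK_6\to\Psi^{4|3}$.

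The element $\xi_1\xi_2$ acts on $\mathbb C[y]$ by a nonzero vector field, which is not a nilpotent operator. The homomorphism is injective by simplicity. In $\omega_\sigma$, on the other hand, $\xi_1\xi_2$ has square zero for weight reasons. $\square$

We have not classified the embeddings $CK_6\subset\Psi^{m|3}$ for $m\ge4$.

Theorems 2 and 4 give a precise form to the exceptional nature of (1.1). On the supercircle, $K'(4)$ requires matrices of size 16, while its central extension has a realization of size 4. Likewise, $K(6)$ requires size 64, while $CK_6$ requires size 8. Over arbitrary division algebras the minimal size for $K(6)$ falls to 16, and that for $CK_6$ remains 8.

## References

[1] M. Adler, "On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg–de Vries type equations", Invent. Math. **50**, 219–248 (1979).

[2] C. Boyallian, V. G. Kac and J. I. Liberati, "Classification of finite irreducible modules over the Lie conformal superalgebra $CK_6$", arXiv:1110.3972.

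[3] S.-J. Cheng and V. G. Kac, "A new $N=6$ superconformal algebra", Commun. Math. Phys. **186**, 219–231 (1997).

[4] A. Connes, *Noncommutative Geometry* (Academic Press, 1994).

[5] M. Eastwood, "Higher symmetries of the Laplacian", Ann. of Math. **161**, 1645–1665 (2005).

[6] A. Joseph, "The minimal orbit in a simple Lie algebra and its associated maximal ideal", Ann. Sci. École Norm. Sup. **9**, 1–29 (1976).

[7] V. G. Kac and J. W. van de Leur, "On classification of superconformal algebras", in *Strings-88* (World Scientific, 1989), 77–106.

[8] O. S. Kravchenko and B. A. Khesin, "Central extension of the algebra of pseudodifferential symbols", Funct. Anal. Appl. **25**, 83–85 (1991).

[9] C. Martínez, O. Mathieu and E. Zelmanov, "Cuspidal modules over superconformal algebras of rank $\ge1$", arXiv:2505.20974.

[10] C. Martínez and E. Zelmanov, "Specializations of Jordan superalgebras", Canad. Math. Bull. **45**, 653–671 (2002).

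[11] C. Martínez and E. Zelmanov, "Lie superalgebras graded by $P(n)$ and $Q(n)$", Proc. Natl. Acad. Sci. USA **100**, 8130–8137 (2003).

[12] C. Martínez and E. Zelmanov, "Irreducible representations of the exceptional Cheng–Kac superalgebra", Trans. Amer. Math. Soc. **366**, 5853–5876 (2014).

[13] T. Matsumoto and A. Molev, "Representations of centrally extended Lie superalgebra $\mathfrak{psl}(2|2)$", arXiv:1405.3420.

[14] A. N. Parshin, "On a ring of formal pseudo-differential operators", Proc. Steklov Inst. Math. **224**, 266–280 (1999).

[15] E. Poletaeva, "A spinor-like representation of the contact superconformal algebra $K'(4)$", J. Math. Phys. **42**, 526–540 (2001).

[16] E. Poletaeva, "On representations of the exceptional superconformal algebra $CK_6$", arXiv:hep-th/0311247.

[17] E. Poletaeva, "On matrix realizations of the contact superconformal algebra $\hat K'(4)$ and the exceptional $N=6$ superconformal algebra", arXiv:0707.3097.

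[18] E. Poletaeva, "Matrix realizations of exceptional superconformal algebras", arXiv:0801.4398.

[19] A. V. Shapovalov, "Finite-dimensional irreducible representations of Hamiltonian Lie superalgebras", Mat. Sb. **107**, 259–274 (1978).

[20] I. Shchepochkina, "The five exceptional simple Lie superalgebras of vector fields and their fourteen regradings", Represent. Theory **3**, 373–415 (1999).

[21] B. Shoikhet, "Cohomology of the Lie algebras of differential operators: lifting formulas", arXiv:q-alg/9712007.
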